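# What can be sampled locally: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Sun and Yin proved that in the LOCAL model, uniform proper $q$-colorings can be sampled in $O(\log(n/\varepsilon))$ rounds when $q\ge\alpha\Delta$ with $\alpha>2+\sqrt2$. They also proved that sampling uniform independent sets can require $\Omega(\mathrm{diam})=n^{\Omega(1)}$ rounds when $\Delta\ge 6$. We give short, self-contained proofs of both results. The upper bound follows from an involution and a union bound, and a small modification reaches every $\alpha>2$. The lower bound follows from a first-moment calculation and uses no hardness gadget.

## 1. Results and previous work

In the LOCAL model, the vertices of a graph have independent private randomness and exchange messages with their neighbors in synchronous rounds. Each vertex outputs its own part of the sample, and error is measured in total variation distance. As in [1], the vertices know the parameters that determine the running time.

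The *hard-core model* with fugacity $\lambda$ gives each independent set $I$ probability proportional to $\lambda^{|I|}$. Put $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

**Theorem A.** Fix $\alpha>2$. On every $n$-vertex graph of maximum degree at most $\Delta$, and for every $q\ge\alpha\Delta$, a uniform proper $q$-coloring can be sampled with error at most $\varepsilon$ in $O_\alpha(\log(n/\varepsilon))$ rounds, using $O(\log q)$-bit messages. If $q\ge\frac{10}{3}\Delta$, then $\lceil 300\ln(n/\varepsilon)\rceil$ rounds suffice.

**Theorem B.** Fix $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $0<\varepsilon<1/4$. For every sufficiently large odd $m$ there is a connected simple graph with maximum degree $\Delta$, with $\Theta(m^3)$ vertices and with diameter $\Theta(m)$, on which sampling the hard-core model with error at most $\varepsilon$ takes at least $(m-5)/4$ rounds. This holds even if every vertex knows the graph.

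These statements contain all three main theorems of Feng, Sun and Yin [1].

- Since $10/3<2+\sqrt2$, the last sentence of Theorem A gives their Theorem 1.2. Its whole proof is in Sections 2.1 and 2.2.
- The general case of Theorem A gives their Theorem 1.1, which allows $O(\Delta\log(n/\varepsilon))$ rounds for $\alpha>2$.
- Theorem B gives their Theorem 5.2. Since $\lambda_c(\Delta)<1$ for $\Delta\ge6$, it also gives their Theorem 1.3.

The appendix proves their Theorem 4.2, which concerns their particular Markov chain. We do not revisit their results on general Markov random fields or their $\Omega(\log n)$ lower bound.

### Previous proofs of the upper bound

The proof in [1] uses path coupling in a degree-weighted metric. Giving both chains the same proposals reaches $\alpha\approx3.634$. Reaching $2+\sqrt2$ takes a percolation coupling and a recursion over self-avoiding walks.

Fischer and Ghaffari [2] and Feng, Hayes and Yin [3] made the chain lazy and reached every $\alpha>2$. Theirs are the simplest earlier proofs I know. Both use path coupling, and both couple the proposals adaptively. The coupling in [2] is built by breadth-first search and analyzed by summing over paths. The coupling in [3] is built in two stages and analyzed by cases. Another approach simulates a sequential chain in parallel [4, 5], which needs both a simulation theorem and a sequential mixing theorem.

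**What is new.** The range of Theorem A is due to [2, 3], and the contribution here is the proof. Once the chain is lazy, identical proposals already beat $2+\sqrt2$. For $\alpha>2$ it suffices to apply Jerrum's coupling [6] independently at every vertex. Neither argument uses path coupling, adaptive proposals, blocked vertices or path counting. Stationarity follows from one involution, which condenses the detailed-balance bijections of [1, 3]. Laziness with identical proposals has been used for the hard-core model in [7].

### Previous proof of the lower bound

The only earlier proof I know is that of [1]. It gives diameter $\Omega(N^{1/11})$ on $N$ vertices, for sufficiently small $\varepsilon$. It reduces from maximum cut using Sly's gadget [8] in the form of [9]. That gadget needs nearly balanced phases and nearly independent terminals, and its analysis rests on second moments and small subgraph conditioning.

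**What is new.** We apply the first moment to the whole network. Three observations make this sufficient.

1. We need only one good graph, so it is enough to compare two expectations.
2. A symmetry balances the two phases exactly.
3. The estimate survives attaching a tree, and the tree bounds the diameter without any expansion estimate.

The only outside tools are Stirling's formula, Jensen's inequality and basic properties of entropy. The exponent improves from $1/11$ to $1/3$, and every $\varepsilon<1/4$ is allowed.

Several ingredients are borrowed. The function $\varphi$ below and its instability above $\lambda_c$ come from [10, 11]. Symmetrizing by a bipartite double cover is due to Sly and Sun [12], and is also used in [13]. Inequality (4) is an entropy analogue of the tensorization argument of Galanis, Štefankovič and Vigoda [14].

## 2. Sampling colorings

### 2.1 The chain

Fix an integer $Q\ge q$. The state is any $x\in[q]^V$. In one round, each vertex $v$ draws an independent uniform *proposal* $c_v\in[Q]$ and sends $(x_v,c_v)$ to its neighbors. It *accepts*, replacing $x_v$ by $c_v$, if both of the following hold:

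- **(a)** $c_v$ is *legal*: it lies in $[q]$ and differs from $x_u$ for every neighbor $u$.
- **(b)** No neighbor proposes $x_v$ or $c_v$.

For $Q=q$ this is the LocalMetropolis chain of [1]. For $Q>q$ it is the lazy version of [2, 3].

**Lemma 1.** The uniform distribution $\mu$ on the set $\Omega$ of proper colorings is stationary.

*Proof.* Let $x\in\Omega$ and put $L_v=\{x_v,c_v\}$. Then $v$ accepts exactly when $L_v\subseteq[q]$ and $L_v\cap L_u=\emptyset$ for every neighbor $u$. Exchange $x_v$ and $c_v$ at all accepting vertices. The new coloring is proper and no set $L_v$ has changed, so repeating the operation undoes it. The operation is therefore a bijection of $\Omega\times[Q]^V$, and it preserves the uniform distribution. ∎

We couple a copy $X$ of the chain, started anywhere, with a copy $Y$ started from $\mu$. Let
$$p_t=\max_v\Pr[X_v\ne Y_v\text{ at time }t].$$
The error after $t$ rounds is at most $np_t$. So if $p_{t+1}\le(1-\kappa)p_t$ for all $t$, then $\lceil\kappa^{-1}\ln(n/\varepsilon)\rceil$ rounds suffice.

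Below we condition on the states $X,Y$ at time $t$ and write $X',Y'$ for the next states. Let $D_v$ be the number of neighbors $u$ of $v$ with $X_u\ne Y_u$. Its unconditional mean is at most $\Delta p_t$.

### 2.2 Proof of Theorem A for $q\ge\frac{10}3\Delta$

Take $Q=10q$ and give both copies the same proposals. With probability at least $1-2D_v/Q$, the proposal $c_v$ avoids both colors of every disagreeing neighbor. In that case test (a) at $v$ has the same outcome in both copies, and so $X_v=Y_v$ implies $X'_v=Y'_v$.

In the same case, even if $X_v\neq Y_v$, both copies accept provided that $c_v$ is legal in $X$ and no neighbor proposes $X_v$, $Y_v$ or $c_v$. This proviso holds with probability at least
$$s=\frac{q-\Delta}{Q}\Big(1-\frac{3\Delta}{Q}\Big)\ge0.07\cdot0.91=0.0637 .$$
Hence
$$\Pr[X'_v\ne Y'_v\mid X,Y]\le(1-s)\,\mathbf 1[X_v\ne Y_v]+\frac{2D_v}{Q}.$$
Since $2\Delta/Q\le0.06$, taking expectations gives $p_{t+1}\le(1-0.0037)p_t\le(1-\frac1{300})p_t$. ∎

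This proves Theorem 1.2 of [1], without its assumption $\Delta\ge9$.

### 2.3 Proof of Theorem A for every $\alpha>2$

Take $Q=kq$ with $k=\lceil 8/(\alpha-2)\rceil$, so that $Q\ge8\Delta$.

Let $A_v$ and $B_v$ be the sets of colors on the neighbors of $v$ in $X$ and in $Y$. Both $A_v\setminus B_v$ and $B_v\setminus A_v$ have at most $D_v$ elements. Pair elements of the first with elements of the second until one of the two is exhausted. Let $\tau_v$ be the permutation of $[Q]$ that swaps each pair and fixes everything else. Vertex $v$ proposes $c_v$ in $X$ and $\tau_v(c_v)$ in $Y$.

The useful property of this coupling is:

> If $X_v=Y_v$, then $\tau_u$ fixes this color for every neighbor $u$ of $v$, because it lies in $A_u\cap B_u$.

We exclude two bad events at $v$.

1. *The value $c_v$ lies in $A_v\triangle B_v$ but is not a paired element of $A_v\setminus B_v$.* There are $\max(|A_v\setminus B_v|,|B_v\setminus A_v|)$ such values, so the probability is at most $D_v/Q$. Outside this event, the two proposals of $v$ are either both illegal, or both legal and equal.

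2. *For some neighbor $u$, exactly one of $c_u$ and $\tau_u(c_u)$ equals $c_v$.* This requires that $\tau_u$ moves $c_v$ and that $c_u\in\{c_v,\tau_u(c_v)\}$. So the probability is at most $\sum_{u\sim v}(2D_u/Q)(2/Q)$.

Suppose neither event occurs. If $X_v=Y_v$, then either both proposals of $v$ are illegal, or they are legal and equal and test (b) has the same outcome in both copies. Thus $X_v'=Y_v'$.

Even if $X_v\ne Y_v$, both copies accept $c_v$ provided that it is legal in $X$ and every neighbor $u$ has $c_u\notin\{X_v,c_v\}$ and $\tau_u(c_u)\notin\{Y_v,c_v\}$. This proviso holds with probability at least $s=\frac{q-\Delta}Q(1-\frac{4\Delta}Q)$.

Taking expectations as before,
$$p_{t+1}\le\Big(1-s+\frac\Delta Q+\frac{4\Delta^2}{Q^2}\Big)p_t=\Big(1-\frac{q-2\Delta}{Q}+\frac{4q\Delta}{Q^2}\Big)p_t\le\Big(1-\frac{4}{\alpha k^2}\Big)p_t .$$
The last step uses $\Delta\le q/\alpha$ and $(\alpha-2)k\ge8$. ∎

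## 3. The lower bound

We build a graph containing long rings of layers. In a typical independent set, the densities along a ring alternate between high and low, and the two alternating patterns are equally likely. Distant layers must agree on the pattern, which a local protocol cannot arrange.

### 3.1 A function of two variables

Write $H$ for entropy with natural logarithms. Put $\eta(z)=-z\ln z$ and $\rho=1-1/\Delta$. For random bits $U,V$ with $UV=0$ and means $a,b$, define
$$\varphi(a,b)=H(U,V)-\rho H(U)-\rho H(V)+\frac{\ln\lambda}{\Delta}(a+b).$$
Explicitly,
$$\varphi(a,b)=\eta(1-a-b)+f(a)+f(b),\qquad f(a)=\frac{\eta(a)+a\ln\lambda}{\Delta}-\rho\,\eta(1-a).\tag{1}$$
This function is symmetric and continuous on the triangle $a,b\ge0$, $a+b\le1$. Let $\varphi^*$ be its maximum, and let $\gamma=\varphi^*-\max_b\varphi(b,b)$.

**Lemma 2.** We have $\gamma>0$. Moreover, if $0\le a\le b\le c$ and $b+c\le1$, then
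$$\varphi(a,b)+\varphi(b,c)\le2\varphi^*-\gamma.$$

*Proof.* Differentiating (1) gives
$$\frac{d}{db}\varphi(b,b)=\frac2\Delta\ln\frac{\lambda}{g(b)},\qquad g(b)=\frac{b}{1-2b}\Big(\frac{1-b}{1-2b}\Big)^{\Delta-1}.$$
The function $g$ increases from $0$ to $\infty$ on $(0,\frac12)$, and $g(1/\Delta)=\lambda_c(\Delta)<\lambda$. So the maximum on the diagonal is attained at some $b_0\in(\frac1\Delta,\frac12)$. There
$$f''(b_0)=\frac{\Delta b_0-1}{\Delta b_0(1-b_0)}>0,$$
so (1) gives $\varphi(b_0+z,b_0-z)>\varphi(b_0,b_0)$ for small $z\ne0$. Thus $\gamma>0$.

For the second claim, the numbers $a+c$ and $2b$ lie between $a+b$ and $b+c$, and the two pairs have the same sum. By (1) and the concavity of $\eta$,
$$\varphi(a,b)+\varphi(b,c)\le\varphi(a,c)+\varphi(b,b)\le2\varphi^*-\gamma.\qquad∎$$

### 3.2 A random graph

Fix an even integer $w\ge4$ such that
$$\frac{1+8\ln(1+\lambda)}{\gamma\,(w-1)}<\frac12-2\varepsilon.\tag{2}$$
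Let $m$ be large and odd. For the rest of this section put $n=m^2$. Implied constants may depend on $\Delta$, $\lambda$ and $w$.

**The base.** Let $K$ be the following $\Delta$-regular multigraph on $\mathbb Z_m\times\mathbb Z_w$.

- *Ring $j$* consists of the edges from $(i,j)$ to $(i+1,j)$, for $i\in\mathbb Z_m$.
- For $0\le i<m$ and $j\equiv i\pmod 2$, join $(i,j)$ to $(i,j+1)$ by $\Delta-2$ parallel edges.

Let $x_0=(0,0)$, and let $e_0$ be one edge from $x_0$ to $(0,1)$. Then $K-e_0$ is connected, since consecutive rings are joined at $i=1$ or at $i=2$.

**The graph $G$.** Replace each vertex $x$ of $K$ by two *layers*
$$L(x,s)=\{(x,s,r):r\in[n]\},\qquad s\in\{0,1\}.$$
Orient $K$ arbitrarily. For each edge $e=xy$, take an independent uniform permutation $\pi_e$ of $[n]$, and join $(x,s,r)$ to $(y,1-s,\pi_e(r))$ for all $s$ and $r$. The *flip* $s\mapsto1-s$ is always an automorphism of $G$.

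**Ordered rings.** Fix a ring $j$ and a vertex set $I$. For $i\in\mathbb Z_{2m}$, let $d_i$ be the fraction of the layer $L\big((i\bmod m,\,j),\,i\bmod2\big)$ that lies in $I$. Call the ring *ordered* if
$$d_0>d_1<d_2>d_3<\cdots$$
all the way around, or if all these inequalities are reversed. The flip exchanges $d_i$ and $d_{i+m}$. Since $m$ is odd, it exchanges the two patterns.

In a ring that is not ordered, some $d_i$ lies weakly between $d_{i-1}$ and $d_{i+1}$. Let $R(I)$ be the number of rings $j\ne0$ that are not ordered.

For a graph $\Gamma$ and a function $F$, write $Z_\Gamma[F]=\sum_I\lambda^{|I|}F(I)$, where the sum runs over the independent sets of $\Gamma$.

**Lemma 3.** For large $m$, some outcome $G$ satisfies $Z_G[e^{\gamma nR}]\le e^n\,Z_G[1]$.

*Proof.* It suffices to prove the inequality with both sides replaced by their expectations.

*Step 1: counting by type.* A set $I$ gives each pair $(x,r)$ a two-bit *label*, recording whether $(x,0,r)$ and $(x,1,r)$ lie in $I$. For an edge $e=xy$ and a uniform $r\in[n]$, let $(U,U')$ be the label of $(x,r)$ and let $(V',V)$ be the label of $(y,\pi_e(r))$. Let $p_e$ be the joint law of these two labels. The set $I$ is independent exactly when every $p_e$ is supported on $UV=U'V'=0$.

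A *type* is a family $(p_e)$ of laws with this support, with probabilities in $\frac1n\mathbb Z$, such that all edges at a vertex $x$ give the same law $p_x$ for the label at $x$. There are $e^{O(m\log n)}$ types. The type determines both $|I|$ and $R(I)$.

For a law $p$ let $M(p)=n!/\prod_z(np(z))!$. Given a type, there are $\prod_xM(p_x)$ labelings with the marginals $p_x$. For each of them, $\pi_e$ produces the joint law $p_e$ with probability
$$\frac{\prod_z(np_x(z))!\ \prod_{z'}(np_y(z'))!}{n!\ \prod_{z,z'}(np_e(z,z'))!}=\frac{M(p_e)}{M(p_x)M(p_y)},$$
independently over the edges.

Stirling's formula gives $\ln M(p)=nH(p)+O(\log n)$. Share the contribution of each vertex of $K$ equally among its $\Delta$ edges. The expected total weight of the independent sets of the given type is then
$$\exp\Big(n\sum_e\Psi(p_e)+O(m\log n)\Big),\tag{3}$$
where
$$\Psi(p_e)=H(U,V,U',V')-\rho H(U,U')-\rho H(V,V')+\frac{\ln\lambda}\Delta\,\mathbb E[U+V+U'+V'].$$

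*Step 2: the upper bound.* The chain rule, and the fact that conditioning does not increase entropy, give
$$\begin{aligned}H(U,V,U',V')&=H(U,V)+H(U',V'\mid U,V),\\ H(U,U')&\ge H(U)+H(U'\mid U,V),\\ H(V,V')&\ge H(V)+H(V'\mid U,V).\end{aligned}$$
Therefore
$$\Psi(p_e)\le\varphi(\mathbb EU,\mathbb EV)+\mathbb E\,\varphi\big(\mathbb E[U'\mid U,V],\,\mathbb E[V'\mid U,V]\big)\le\varphi(\mathbb EU,\mathbb EV)+\varphi^*.\tag{4}$$
The same bound holds with $(U',V')$ in place of $(U,V)$.

In particular, every edge has $\Psi(p_e)\le2\varphi^*$. Also, the ring edge that joins the layers with densities $d_i$ and $d_{i+1}$ has $\Psi(p_e)\le\varphi(d_i,d_{i+1})+\varphi^*$. By Lemma 2, each ring that is not ordered contains two edges whose values of $\Psi$ sum to at most $4\varphi^*-\gamma$. The rings are disjoint, so every type satisfies
$$\sum_e\Psi(p_e)+\gamma R\le2\varphi^*|E(K)|.$$
Multiplying (3) by $e^{\gamma nR}$ and summing over types,
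$$\mathbb E\,Z_G[e^{\gamma nR}]\le\exp\big(2n\varphi^*|E(K)|+O(m\log n)\big).$$

*Step 3: the lower bound.* Let $(U,V)$ and $(V',U')$ be independent copies of a pair that attains $\varphi^*$. This law has $\Psi=2\varphi^*$, and it is symmetric under exchanging the labels $(U,U')$ and $(V',V)$.

Round its probabilities down to multiples of $1/n$ and put the leftover mass on the all-zero outcome. This preserves the symmetry and the support condition, and changes $\Psi$ by $O(\log n/n)$. By the symmetry both labels have the same law, so using the rounded law on every edge gives a type. By (3),
$$\mathbb E\,Z_G[1]\ge\exp\big(2n\varphi^*|E(K)|-O(m\log n)\big).$$
Since $m\log n=o(n)$, the lemma follows. ∎

### 3.3 Proof of Theorem B

**Making the diameter small.** Take $G$ from Lemma 3 and let $W=L(x_0,0)\cup L(x_0,1)$. Form $G'$ as follows.

1. Delete the edges that arise from $e_0$. Each vertex of $W$ loses one edge.
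2. On each of the two layers of $W$, build the same full binary tree of depth $O(\log n)$, with that layer as its set of leaves.
3. Join the two roots, and give each root $\Delta-3$ pendant neighbors.
4. Merge parallel edges, which does not affect independent sets.

For large $m$ we have added at most $4n$ vertices. The graph $G'$ is simple, has $\Theta(m^3)$ vertices, and has maximum degree exactly $\Delta$. The flip extends to an automorphism of $G'$.

Every vertex of $G$ reaches $W$ within $mw$ steps, by following a path to $x_0$ in $K-e_0$. Thus $G'$ is connected and has diameter $O(m)$.

Give each vertex over $(i,j)$ the *position* $i\in\mathbb Z_m$, and give each new vertex position $0$. Position changes by at most one along an edge. In particular, the diameter is $\Theta(m)$.

**Some ring is usually ordered.** The graph $G_0=G-W$ is an induced subgraph of both $G$ and $G'$, and $R(I)$ depends only on $I\cap V(G_0)$. Suppose a graph $\Gamma$ contains $G_0$ as an induced subgraph and has $\ell$ further vertices. For every $F\ge0$ that depends only on $I\cap V(G_0)$,
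$$Z_{G_0}[F]\le Z_\Gamma[F]\le(1+\lambda)^\ell Z_{G_0}[F].$$
Apply this to $G$ with $\ell=2n$ and to $G'$ with $\ell\le6n$. For the hard-core distribution $\mu$ on $G'$, we get
$$\mathbb E_\mu\, e^{\gamma nR}\le(1+\lambda)^{8n}\,\frac{Z_G[e^{\gamma nR}]}{Z_G[1]}\le(1+\lambda)^{8n}e^n .$$
By Jensen's inequality, $\mathbb E_\mu R\le(1+8\ln(1+\lambda))/\gamma$. By (2), some ring is therefore ordered with probability greater than $\frac12+2\varepsilon$. Fix such a ring. By the flip symmetry, each of its two patterns has probability greater than $\frac14+\varepsilon$.

**A fast protocol fails.** Let $h=2\lfloor m/4\rfloor$. On the chosen ring consider the events
$$S=\{d_0>d_1\},\qquad T=\{d_h>d_{h+1}\}.$$
Since $h$ is even, both $\mu(S\cap T)$ and $\mu(S^c\cap T^c)$ exceed $\frac14+\varepsilon$. If the output law $\nu$ of a protocol is within $\varepsilon$ of $\mu$, it follows that
$$\nu(S\cap T)\,\nu(S^c\cap T^c)>\tfrac1{16}.\tag{5}$$

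The event $S$ depends on vertices in positions $0,1$, and $T$ depends on vertices in positions $h,h+1$. These two vertex sets are at distance at least $(m-5)/2$. In a $t$-round protocol, the output of a vertex depends only on the graph and on the randomness within distance $t$. So if $t<(m-5)/4$, then $S$ and $T$ are independent under $\nu$. The left side of (5) then equals $\nu(S)\nu(S^c)\nu(T)\nu(T^c)\le\frac1{16}$, a contradiction. ∎

## Appendix: the chain without laziness

Theorems A and B do not use this appendix. It shows that Theorem 4.2 of [1], for the chain with $Q=q$, also needs no percolation argument. We combine the two-stage coupling of [3] with suitable vertex weights.

**Proposition C.** If $Q=q\ge3.4\Delta$ and $\Delta\ge9$, then from any initial state the error is at most $\varepsilon$ after $\lceil34\ln(2n/\varepsilon)\rceil$ rounds, where $n=|V|$.

*Proof.* Use the Hamming metric on $[q]^V$ with weights $\omega_v=(1-1/q)^{-\deg v}\in[1,2]$. The path coupling lemma [15] states that if all pairs differing at one vertex have a one-step coupling that contracts the expected distance by a factor $1-\kappa$, then so do all pairs. By Lemma 1, the error after $t$ rounds is then at most $2n(1-\kappa)^t$.

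Let $X$ and $Y$ differ only at $z$, with $X_z=a$ and $Y_z=b$. Let $N$ be the set of neighbors of $z$. Vertices outside $N$, including $z$, make the same proposal in both copies.

Call $u\in N$ *shielded* if $a$ or $b$ is the color of a neighbor of $u$ other than $z$, or is the proposal of a neighbor of $u$ outside $N$. A shielded vertex also makes the same proposal in both copies. An unshielded $u\in N$ proposes $c_u$ in $X$, and the image of $c_u$ under the transposition $(a\,b)$ in $Y$. This is a valid coupling, because shielding does not depend on the proposals in $N$.

Suppose $v\ne z$ has an unshielded neighbor in $N$. Then $X_v\notin\{a,b\}$, and if $v\notin N$ then also $c_v\notin\{a,b\}$. Hence no disagreement arises outside $N\cup\{z\}$. Moreover, for $v\in N$, the event that some neighbor proposes $X_v$ is the same in both copies.

A disagreement at $v\in N$ requires that this event fails and that $c_v\in\{a,b\}$. One of these two values is rejected in both copies: the shielding color if $v$ is shielded, and $c_v=a$ otherwise. So $v$ becomes a disagreement with probability at most
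$$\frac1q\Big(1-\frac1q\Big)^{\deg v}=\frac1{q\,\omega_v}.$$

The vertex $z$ accepts in both copies if $c_z$ is legal and no neighbor proposes $a$, $b$ or $c_z$. This has probability at least $(1-\Delta/q)(1-3/q)^{\deg z}$.

Since $q-3\ge3\Delta$, we have $\big(\frac{q-1}{q-3}\big)^\Delta\le e^{2/3}<2$. The expected change in distance is therefore at most
$$\frac\Delta q-\Big(1-\frac\Delta q\Big)\Big(\frac{q-3}{q-1}\Big)^{\Delta}\le\frac5{17}-\frac{12}{17}\cdot\frac12=-\frac1{17}\le-\frac{\omega_z}{34}.$$
So we may take $\kappa=1/34$. ∎
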